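\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bpsi}{{\bar\psi}}
\newcommand{\bchi}{{\bar\chi}}
\newcommand{\bQ}{{\overline Q}}

\begin{document}

\begin{center}
{\Large\bf N=4 Supersymmetric MICZ-Kepler systems\\[4pt] with arbitrary metric and arbitrary charges}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that a classical particle with an arbitrary Riemannian metric, an arbitrary magnetic field and an arbitrary positive potential has an $N=4$ supersymmetric extension with supercharges linear in the momenta. In $d$ dimensions the extension has $4(d+1)$ real fermions and no ghosts. It is global on every manifold which immerses into $\mathbb R^d$. Hence, up to a constant shift of the energy, the multi-center McIntosh--Cisneros--Zwanziger--Kepler (MICZ-Kepler) system admits $N=4$ supersymmetry on any orientable three-manifold, provided only that its potential is bounded below. No relation between the electric and magnetic charges is needed. For conformally flat three-spaces, including the sphere and the hyperboloid, eight fermions suffice and the supercharges are given in closed form.
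\end{abstract}

\section{Introduction}

The multi-center MICZ-Kepler system describes a charged particle in the field of several static Dirac dyons. Its flat version was studied in \cite{kno}. On a curved three-space the Hamiltonian proposed by Nersessian and Ohanyan \cite{no} is
\be\label{micz}
H_{MICZ}=\tfrac12 g^{\mu\nu}\pi_\mu\pi_\nu+\tfrac12V^2+\Phi,\qquad
V=\sum_{a=1}^n s_a\phi_a,\qquad \Phi=\sum_{a=1}^n e_a\phi_a .
\ee
Here $\phi_a$ is the harmonic Coulomb potential of the $a$-th dyon, $s_a$ and $e_a$ are its magnetic and electric couplings, and $\pi=p-A$ with $F=dA=-*dV$.

An $N=4$ extension of \p{micz} is known on $\mathbb R^3$ \cite{IL,kno}. Bellucci, Krivonos and Ohanyan \cite{bko} constructed one on $S^3$ from the nonlinear supermultiplet \cite{bk}. In both cases the potential has to be the square of a harmonic function, so all ratios $e_a/s_a$ must coincide. The problem of treating other conformally flat spaces was posed in \cite{no}. In \cite{bko} it was considered doubtful that this can be done, because no suitable supermultiplet was available.

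The later constructions known to us also constrain the background. General $(4,4,0)$ multiplets need a hyper-K\"ahler geometry with torsion (HKT) and a self-dual gauge field \cite{DI}. The non-Abelian three-dimensional models of \cite{IK} need the Bogomolny equation. The mechanics on Riemannian spaces of \cite{KKLNS} needs a solution of the curved WDVV equations, together with a further equation for the prepotential.

In this paper we remove the differential constraints altogether. Consider a general Hamiltonian
\be\label{H0}
H_0=\tfrac12 g^{\mu\nu}(x)\pi_\mu\pi_\nu+U(x),\qquad
\{x^\mu,\pi_\nu\}=\delta^\mu_\nu,\qquad \{\pi_\mu,\pi_\nu\}=F_{\mu\nu}(x),
\ee
with smooth data on a $d$-dimensional manifold $M$. By an {\it $N=4$ extension} we mean the addition of finitely many fermions, with positive kinetic term, and of supercharges which are {\it at most linear in the momenta} and obey
\be\label{alg}
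\{Q_i,Q_j\}=\{\bQ^i,\bQ^j\}=0,\qquad \{Q_i,\bQ^j\}=2\delta_i^jH,\qquad i,j=1,2,
\ee
where $H$ reduces to $H_0$ when the fermions vanish. No bosons are added. Linearity makes $H$ quadratic in the momenta, so that the system has an ordinary Lagrangian, quadratic in $\dot x$ and of first order in the fermions. Without this requirement the problem would have the trivial solution $Q_i=\sqrt{2H_0}\,\psi_i$. Our main result is the following.

\medskip\noindent
{\it If $M$ admits an immersion into $\mathbb R^d$, then for every Riemannian metric $g$, every closed two-form $F$ and every potential $U>0$ the system \p{H0} has an $N=4$ extension with $4(d+1)$ real fermions.}
\medskip

The condition on $M$ always holds locally. It holds globally for every connected non-compact orientable three-manifold, by Whitehead's theorem \cite{W}, and thus for any connected orientable three-space with the dyon positions removed. We escape the constraints listed above by using four additional Goldstone fermions and by allowing terms of degree five and higher in the fermions.

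Several ingredients have predecessors. Additional fermions were used to generate potentials in \cite{DI2} and to supersymmetrize Calogero models in \cite{KLS}. The $sl(2)$ argument of Section 2 is modelled on the description of HKT geometry by two differentials and a Lefschetz triple \cite{V}. Supercharges were produced by complex similarity transformations in \cite{Sm}. The shift of coordinates by a Goldstone fermion comes from nonlinear realizations \cite{IKa}. The new step is to let the Lefschetz generator be an arbitrary polynomial in the fermions, and then to bring it to a normal form.

In Section 2 we reduce the algebra \p{alg} to a simpler set of equations. In Section 3 we solve them for any background. Section 4 contains the closed formulas for conformally flat spaces. In Section 5 we discuss the dyon potentials and show that the condition $U>0$ cannot be replaced by $U\ge0$.

\section{$N=4$ supersymmetry from an invariant function}

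We use several doublets of fermions $\psi^A_i$, $\bpsi^{Ai}$, which commute with $x,\pi$ and obey
\be\label{pb}
\{\psi^A_i,\bpsi^{Bj}\}=\delta^{AB}\delta_i^j,\qquad \{\psi,\psi\}=\{\bpsi,\bpsi\}=0 .
\ee
Complex conjugation exchanges $\psi^A_i$ with $\bpsi^{Ai}$ and keeps the order of factors.\footnote{The more common convention, with $\{\psi,\bpsi\}=-i$ and an order-reversing conjugation, is obtained by multiplying all fermions and supercharges by $e^{-i\pi/4}$.} The {\it degree} of a monomial is the total number of fermions in it. Its {\it charge} is the number of $\psi$'s minus the number of $\bpsi$'s.

Let us define
\be
\Omega_0=\psi^A_1\psi^A_2,\qquad R_+=\{\Omega_0,\,\cdot\,\},\qquad R_-=\{\bpsi^{A2}\bpsi^{A1},\,\cdot\,\}.
\ee
These operators act on the fermions by
\be\label{R}
R_-\psi_1=\bpsi^2,\quad R_-\psi_2=-\bpsi^1,\qquad R_+\bpsi^2=\psi_1,\quad R_+\bpsi^1=-\psi_2 .
\ee
Their commutator is the charge, so they generate an $sl(2)$ algebra which preserves the degree. We also need the antilinear automorphism $\kappa$ which fixes $x,\pi$ and acts as
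\be\label{kappa}
\kappa\psi_1=-\psi_2,\quad \kappa\psi_2=\psi_1,\qquad \kappa\bpsi^1=-\bpsi^2,\quad \kappa\bpsi^2=\bpsi^1 .
\ee
It preserves brackets, degree and charge, and it commutes with $R_\pm$.

Suppose we have two functions $q_1,q_2$ of charge one, at most linear in the momenta, and a momentum-independent function $\Omega$ of charge two, such that
\begin{align}
&\{q_i,q_j\}=0,\qquad \{\Omega,q_i\}=0,\label{c1}\\
&\kappa q_1=-q_2,\qquad \kappa q_2=q_1,\qquad \kappa\Omega=\Omega,\label{c2}\\
&\Omega=\mathcal G_{AB}(x)\psi^A_1\psi^B_2+\text{terms of degree}\ge4,\label{c3}
\end{align}
where $\mathcal G$ is real, symmetric and positive definite. Nothing is assumed about the brackets of $q_i$ with their conjugates. We show in two steps that these data give $N=4$ supersymmetry.

First, let $\Omega=\Omega_0$, and write $Q_i=q_i$. Since $Q_i$ has charge one and $R_+Q_i=0$, the pair $(Q_i,R_-Q_i)$ is an $sl(2)$ doublet. Let $w\in SL(2)$ be the Weyl element. It is an automorphism which acts on any doublet by $u\mapsto R_-u\mapsto-u$. By \p{R} and \p{kappa}, the antilinear automorphism $w\kappa$ exchanges $\psi_i$ with $\bpsi^i$, so it is the complex conjugation. Therefore \p{c2} gives
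\be
\bQ^1=-R_-Q_2,\qquad \bQ^2=R_-Q_1 .
\ee
Applying the derivation $R_-$ to the three equations $\{Q_i,Q_j\}=0$, we find
\be
\{Q_1,\bQ^2\}=\{Q_2,\bQ^1\}=0,\qquad \{Q_1,\bQ^1\}=\{Q_2,\bQ^2\}.
\ee
Together with the conjugate of $\{Q_i,Q_j\}=0$, this is the algebra \p{alg}.

Secondly, any $\Omega$ can be brought to $\Omega_0$. We use the complex canonical transformations $\exp\{\Lambda,\cdot\,\}$, where $\Lambda$ is $\kappa$-invariant, independent of the momenta and of charge zero. They fix $x$, and they preserve \p{c1}, \p{c2}, the charges and the assumed dependence on the momenta. We start with
\be\label{L2}
\Lambda=-\tfrac12(\ln \mathcal G)_{AB}\,\psi^A_i\bpsi^{Bi}.
\ee
This sends $\psi\mapsto \mathcal G^{-1/2}\psi$ and $\bpsi\mapsto \mathcal G^{1/2}\bpsi$, and it shifts $\pi_\mu$ by a fermionic bilinear. The quadratic part of $\Omega$ becomes $\Omega_0$.

Now let $\Omega_{(2l)}$, of degree $2l\ge4$, be the lowest term of $\Omega-\Omega_0$. A function of charge two contains only $sl(2)$ spins $j\ge1$, and on its spin-$j$ part $R_+R_-=j(j+1)$. Hence we may define
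\be\label{Ll}
\Lambda=R_-(R_+R_-)^{-1}\Omega_{(2l)} .
\ee
This generator is of the allowed type, has degree $2l$, and satisfies $\{\Lambda,\Omega_0\}=-\Omega_{(2l)}$. The bracket with $\Lambda$ raises the degree by at least $2l-2$. So $\exp\{\Lambda,\cdot\,\}$ is a finite sum, which removes $\Omega_{(2l)}$ and otherwise changes $\Omega$ only in degrees above $2l$. The degree cannot exceed the number of real fermions, so after finitely many steps $\Omega=\Omega_0$.

We have thus proved the following criterion. {\it For any solution of \p{c1}--\p{c3}, the transformations \p{L2}, \p{Ll} turn $q_i$ into supercharges $Q_i$ which are at most linear in the momenta and obey \p{alg}.} Only the step \p{L2} affects the terms of degree one, and these terms determine the bosonic part of $H$.

\section{Arbitrary background: construction of the supercharges}

Let $x^\mu$, $\mu=1,\dots,d$, be the components of an immersion $M\to\mathbb R^d$. These are global functions which serve as coordinates near each point. They need not be related to the metric. We take $d+1$ doublets, $\psi^\mu_i$ and $\chi_i\equiv\psi^0_i$, and put
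\be\label{X}
\xi^\mu=\bchi^i\psi^\mu_i,\qquad X^\mu=x^\mu+\xi^\mu .
\ee
Any product of three $\xi$'s vanishes, so a smooth function of $X$ is defined by its second-order Taylor polynomial. Note that $x^\mu$, $\psi^\mu_i$ and $\bchi^i$ have vanishing brackets with each other.

Choose locally a vector potential, so that $p=\pi+A$ is the canonical momentum, and consider
\be
q^{(0)}_i=\chi_i+\psi^\mu_ip_\mu,\qquad \zeta^{(0)}_i=\chi_i+\psi^\mu_iA_\mu(X).
\ee
The contributions $\{\chi_i,\xi^\mu\}=\psi^\mu_i$ and $\{\psi^\nu_ip_\nu,x^\mu\}=-\psi^\mu_i$ cancel, so $X$ commutes with $q^{(0)}_i$. The fermions $\chi_j$ and $\psi^\mu_j$ obviously do so too. Therefore
\be\label{inv}
\{q^{(0)}_i,q^{(0)}_j\}=\{q^{(0)}_i,X^\mu\}=\{q^{(0)}_i,\psi^\mu_j\}=\{q^{(0)}_i,\zeta^{(0)}_j\}=0 .
\ee

A monopole has no global vector potential, so we pass to gauge-invariant expressions. The Wilson line $S=\int_0^1A_\mu(x+t\xi)\,\xi^\mu dt$ satisfies
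\begin{align}
\frac{\partial S}{\partial x^\mu}&=A_\mu(X)-A_\mu(x)+\int_0^1F_{\mu\nu}(x+t\xi)\,\xi^\nu dt,\nonumber\\
\frac{\partial S}{\partial \xi^\mu}&=A_\mu(X)+\int_0^1tF_{\mu\nu}(x+t\xi)\,\xi^\nu dt .
\end{align}
The canonical transformation $\exp\{S,\cdot\,\}$ fixes $X^\mu$ and $\psi^\mu_i$. It sends $p_\mu\mapsto p_\mu+\partial S/\partial x^\mu$ and $\chi_i\mapsto\chi_i-\psi^\mu_i\,\partial S/\partial\xi^\mu$. Hence it maps $q^{(0)}_i$ and $\zeta^{(0)}_i$ to
\begin{align}
q_i&=\chi_i+\psi^\mu_i\left(\pi_\mu+\tfrac12F_{\mu\nu}\xi^\nu+\tfrac16\,\partial_\rho F_{\mu\nu}\,\xi^\rho\xi^\nu\right),\label{q}\\
\zeta_i&=\chi_i-\psi^\mu_i\left(\tfrac12F_{\mu\nu}\xi^\nu+\tfrac13\,\partial_\rho F_{\mu\nu}\,\xi^\rho\xi^\nu\right).
\end{align}
These functions are defined on all of $M$, and they inherit the relations \p{inv}.

Every function of $X$, $\psi^\mu_i$ and $\zeta_i$ now commutes with $q_i$. This allows us to insert the metric and the potential freely:
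\be\label{Om}
\Omega=g_{\mu\nu}(X)\,\psi^\mu_1\psi^\nu_2+\frac{\zeta_1\zeta_2}{2U(X)} .
\ee
The equations \p{c1} follow from \p{inv}. The bilinears $\xi^\mu$ are $\kappa$-invariant and have charge zero, all coefficients are real, and $g_{\mu\nu}$ is symmetric. So the charges are correct and \p{c2} holds. Finally, \p{c3} holds with $\mathcal G=\mathrm{diag}\big((2U)^{-1},g_{\mu\nu}\big)$, which is positive definite because $U>0$.

The criterion of Section 2 therefore gives $N=4$ supercharges, at most linear in the momenta, of the form
\be\label{Qgen}
Q_i=\sqrt{2U}\,\chi_i+(g^{-1/2})^{\mu\nu}\pi_\mu\psi^\nu_i+\text{terms of degree}\ge3 .
\ee
Their higher terms are obtained from \p{q} and \p{Om} by the finite recursion \p{Ll}, which involves only differentiation and linear algebra. The Hamiltonian is $H=\frac14\{Q_i,\bQ^i\}$, and by \p{Qgen} its bosonic part equals $\frac12g^{\mu\nu}\pi_\mu\pi_\nu+U$. This proves the statement made in the Introduction.

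Since $H_0>0$, the supersymmetry is spontaneously broken. The first term of \p{Qgen} identifies $\chi_i$ as the Goldstone fermions.

\section{Conformally flat spaces: supercharges and Hamiltonian}

For $d=3$ the general construction uses sixteen real fermions. If the metric is conformally flat, a different solution of \p{c1}--\p{c3} needs only eight, and the normal form is reached in one step.

Let $M$ be an open subset of $\mathbb R^3$ or of the unit sphere $S^3$, with the standard metric $g_0$, and let $g=\Gamma g_0$ with any function $\Gamma>0$. We use an invariant $g_0$-orthonormal frame $\nabla_\mu$ with $[\nabla_\mu,\nabla_\nu]=-k\epsilon_{\mu\nu\rho}\nabla_\rho$, where $k=0$ for $\mathbb R^3$ and $k=2$ for $S^3$. In this frame
\be
\{f(x),\pi_\mu\}=\nabla_\mu f,\qquad \{\pi_\mu,\pi_\nu\}=\epsilon_{\mu\nu\rho}(k\pi_\rho+B_\rho),
\ee
where $B$ is any divergence-free magnetic field. We write the potential as
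\be\label{Uv}
U=\frac{m^2}{2}+\frac{v^2}{2\Gamma},
\ee
with a constant $m>0$ and a smooth real function $v$. Every potential with $\inf U>0$ has this form. The vector
\be\label{Y}
Y=\nabla v-B
\ee
measures the violation of the Bogomolny equation.

We take two doublets $\psi_i,\chi_i$, regarded as columns. For a vector $a$ we write $\hat a=i\sigma\cdot a$, with $\sigma$ the Pauli matrices, and we set
\be
P=v+\hat\pi,\qquad \omega=\psi_1\psi_2,\qquad J=\psi_i\bpsi^i,\qquad
\tilde\chi=R_-\chi=\begin{pmatrix}\bchi^2\\-\bchi^1\end{pmatrix}.
\ee
We claim that a solution of \p{c1}--\p{c3} is
\be\label{q8}
q=m\chi+(P+kJ)\psi+\frac{\omega}{m}\hat Y\tilde\chi,\qquad
\Omega=\chi_1\chi_2+G\omega,\qquad G=\Gamma+\frac{\bchi\hat Y\chi}{m^2}.
\ee

To check this, introduce the symmetric matrix
\be
\Sigma(a)=\begin{pmatrix}a_2+ia_1&-ia_3\\-ia_3&a_2-ia_1\end{pmatrix}.
\ee
Since $(P\psi)_1=(v+i\pi_3)\psi_1+(\pi_2+i\pi_1)\psi_2$ and $(P\psi)_2=-(\pi_2-i\pi_1)\psi_1+(v-i\pi_3)\psi_2$, we have
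\begin{align}
\{(P\psi)_i,(P\psi)_j\}&=2\Sigma_{ij}(Y-k\pi)\,\omega,\nonumber\\
\{(P\psi)_i,J\psi_j\}+(i\leftrightarrow j)&=2\Sigma_{ij}(\pi)\,\omega,\label{three}\\
\{\chi_i,(\hat Y\tilde\chi)_j\}&=-\Sigma_{ij}(Y).\nonumber
\end{align}
These three contributions to $\{q_i,q_j\}$ cancel. All the others vanish, because any product of three $\psi$'s is zero. For the same reason,
\be
\{\Omega,q\}=\frac{\omega}{m}\hat Y\{\chi_1\chi_2,\tilde\chi\}+m\omega\{G,\chi\}
=\frac{\omega}{m}\hat Y\chi-\frac{\omega}{m}\hat Y\chi=0 .
\ee
Thus \p{c1} holds. The columns $\psi,\chi,\tilde\chi$ transform under $\kappa$ as required of $q$ in \p{c2}. Multiplication by a matrix $a_0+\hat a$ with real $a_0,a$ preserves this property. Moreover, $J$, $\omega$, $\chi_1\chi_2$ and $G$ are $\kappa$-invariant. This gives \p{c2}, while \p{c3} holds with $\mathcal G=\mathrm{diag}(1,\Gamma)$.

Now we apply $\exp\{\Lambda,\cdot\,\}$ with $\Lambda=-\frac12J\ln G$. This generator commutes with $x$, $J$, $G$ and $\chi_1\chi_2$, and it acts by
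\be
\psi\mapsto G^{-1/2}\psi,\qquad
\chi\mapsto\exp\Big(\frac{J\hat Y}{2m^2G}\Big)\chi,\qquad
\pi\mapsto\pi-\tfrac12J\,\nabla\ln G+O(J^2),
\ee
while $\tilde\chi\mapsto\tilde\chi+O(J)$. Hence $\Omega$ is mapped exactly to $\Omega_0$. Using $J^3=J^2\psi=J\omega=0$ and $\hat Y^2=-|Y|^2$, we arrive at
\be\label{Q8}
\boxed{\;Q=m\chi+\frac{1}{\sqrt G}\Big[P+J\Big(k-\frac i2\,\sigma\cdot\nabla\ln G\Big)\Big]\psi
+\frac{\hat Y\,(J\chi+2\omega\tilde\chi)}{2mG}-\frac{|Y|^2J^2}{8m^3G^2}\,\chi\;}
\ee
By Section 2, {\it the supercharges \p{Q8} and their conjugates obey the algebra \p{alg} for all $\Gamma$, $v$ and $B$.} The functions of $G$ in \p{Q8} are polynomials in the fermions, since $(\bchi\hat Y\chi)^3=0$.

The exact Hamiltonian is $H=\frac14\{Q_i,\bQ^i\}$. Up to terms of degree four and higher it reads
\begin{align}
H={}&\frac{m^2}{2}+\frac{\pi^2+v^2}{2G}
+\frac{i}{2\Gamma}\,\bpsi\,\sigma\cdot\big(\nabla v+B-v\nabla\ln\Gamma+\nabla\ln\Gamma\times\pi\big)\psi\nonumber\\
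&+\frac{1}{2m\Gamma^{3/2}}\Big(\bchi\,\hat Y(v+\hat\pi)\psi+\bpsi\,(v-\hat\pi)\hat Y\chi\Big)+\dots\label{H8}
\end{align}
Its bosonic part is \p{H0} with the potential \p{Uv}. We see that the violation of the Bogomolny equation is absorbed by a nilpotent correction $\Gamma\to G$ of the conformal factor. For $Y=0$ the doublet $\chi$ decouples and may be dropped together with $m$, leaving a model with four fermions.

\section{Potentials}

\subsection{Dyons on an arbitrary three-manifold}

Take a connected oriented Riemannian three-manifold, and let $M$ be obtained by removing $n\ge1$ points. Let $V$ and $\Phi$ be harmonic on $M$. Then $F=-*dV$ is closed, and $M$ immerses into $\mathbb R^3$ by \cite{W}. Section 3 gives the following.

\medskip\noindent
{\it If $\frac12V^2+\Phi$ is bounded below, then $H_{MICZ}+C$ has an $N=4$ extension on all of $M$ for every constant $C>-\inf(\frac12V^2+\Phi)$.}
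\medskip

The constant $C$ does not affect the bosonic equations of motion. Near a dyon with $s_a\ne0$ the potential grows as $s_a^2/2r^2$, whatever the value of $e_a$. So the lower bound exists for arbitrary electric charges, as long as all $s_a\ne0$ and $\Phi$ is bounded below away from the centers. The last condition is automatic on a closed manifold, and it holds for the Coulomb potentials on $\mathbb R^3$ and on the hyperboloid. If all ratios $e_a/s_a$ equal $b$, the potential is $\frac12(V+b)^2-\frac12b^2$, which is bounded below for every metric. This answers the question of \cite{no,bko} in the affirmative, without assuming spherical symmetry or conformal flatness.

\subsection{Dyons on the sphere and on the hyperboloid}

On the round sphere we put $k=2$, $\Gamma=1$ and $\phi_a=\cot\rho_a$, where $\rho_a$ is the distance to the $a$-th dyon. As usual, $\phi_a$ also has a pole of opposite sign at the antipodal point. We assume that the total magnetic charge at each pole is nonzero, and choose $c$ with $V^2+2\Phi+c>0$. Then \p{Q8} with
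\be
v=-\sqrt{V^2+2\Phi+c},\qquad Y=\nabla\Big(V-\sqrt{V^2+2\Phi+c}\Big)
\ee
is an $N=4$ extension of $H_{MICZ}+\frac12(c+m^2)$ with arbitrary electric charges.

In the special case $\Phi=bV$ one may take $v=-(V+b)$ instead, so that $Y=0$. After dropping $\chi$ we obtain
\be
Q=(v+\hat\pi+2J)\psi,\qquad H=\tfrac12(\pi^2+v^2)+i\,\bpsi\,\sigma\cdot B\,\psi,\qquad B=\nabla v .
\ee
Here $v$ may be any harmonic function, and the four fermions interact only through the Zeeman term. We thus recover the class of systems found in \cite{bko}.

For any metric $\Gamma\,d\mathbf x^2$ we put $k=0$, and the required data are
\be
B=-\sqrt\Gamma\,\nabla V,\qquad v=-\sqrt{\Gamma\,(V^2+2\Phi+c)} .
\ee
The hyperboloid corresponds to $\Gamma=4/(1-\mathbf x^2)^2$ and $\phi_a=\coth\rho_a$. For $\Phi=bV$ one may use the simpler choice
\be
v=-\frac{2(V+b)}{1-\mathbf x^2},\qquad Y=-\frac{4(V+b)\,\mathbf x}{(1-\mathbf x^2)^2}.
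\ee
In this case $Y\neq0$, so the Goldstone fermions stay coupled even for equal charge ratios.

\subsection{The positivity condition}

Let us finally show that the assumption on $U$ is needed, whatever the number of fermions. Pass to real supercharges $\mathcal Q_r$, $r=1,\dots,4$, with $\{\mathcal Q_r,\mathcal Q_s\}=2\delta_{rs}H$, and to real fermions with $\{\theta^\alpha,\theta^\beta\}=\delta^{\alpha\beta}$. The part of $\mathcal Q_r$ of degree one is $\theta^\alpha(E^\mu\pi_\mu+W)_{\alpha r}$, with real matrices $E^\mu(x)$ and $W(x)$. The bosonic limit of the algebra gives
\be\label{EW}
(E^\mu)^TE^\nu+(E^\nu)^TE^\mu=2g^{\mu\nu}\,\mathbf 1,\qquad W^TW=2U\,\mathbf 1 .
\ee
Hence $U\ge0$ is necessary. Combining this with Section 3, {\it on a manifold which immerses into $\mathbb R^d$, the system \p{H0} has an $N=4$ extension after some constant shift of the energy if and only if $U$ is bounded below.}

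The condition $U\ge0$ is not sufficient. Let $d=3$, $U\equiv0$, and $F\ne0$ at some point. Choose coordinates, orthonormal at that point, in which only $F_{12}=-F_{21}$ is nonzero there. By \p{EW}, $W\equiv0$. For any nonzero $\lambda\in\mathbb C^4$ with $\lambda\cdot\lambda=0$ we have $\{\lambda\cdot\mathcal Q,\lambda\cdot\mathcal Q\}=0$. At $\pi=0$ the part of this equation of degree two is
\be
F_{12}\,(\theta^TE^1\lambda)(\theta^TE^2\lambda)=0 .
\ee
So $E^2\lambda=z\,E^1\lambda$ for some number $z$, and $\lambda$ is an eigenvector of $(E^1)^TE^2$ with eigenvalue $z$. The null cone in $\mathbb C^4$ is not contained in a finite union of proper subspaces, so this matrix is a multiple of the identity. It is also antisymmetric by \p{EW}, hence zero. Then $z=0$ and $E^2\lambda=0$, which contradicts $(E^2)^TE^2=\mathbf 1$. Thus this system has no $N=4$ extension, although it acquires one after any positive shift of the energy.

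\section{Conclusion}

We have shown that $N=4$ supersymmetry, with supercharges linear in the momenta, imposes no differential condition on the metric, the magnetic field or the potential, once the potential is positive. The supersymmetric MICZ-Kepler systems on $\mathbb R^3$ and $S^3$ with equal charge ratios therefore extend to arbitrary orientable three-manifolds and arbitrary electric charges, subject only to a lower bound on the potential, which is also necessary. For conformally flat metrics the supercharges are given by \p{Q8}, and the earlier models appear there as the case $Y=0$.

The price for this generality is a larger set of fermions, higher powers of them in the supercharges and, in general, an additive constant in the energy. We do not claim that our numbers of fermions are minimal. The results are classical, and the operator ordering in \p{Q8} remains to be studied. It would also be interesting to remove the immersion hypothesis. Finally, the argument of Section 2 is specific to four supercharges, since it uses the fact that an antisymmetric $2\times2$ matrix has a single component. It does not decide whether the dyon systems have $N=8$ extensions.

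\end{document}
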